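\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{NN}[thm]{}
\renewcommand{\theequation}{e\,\arabic{section}.\arabic{equation}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ka}{\overline{K}_1^{\rm alg}}

\title{Fuller indices and approximate conjugacy\\ of dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact ANR and let $f:X\to X$ be a map without periodic points which is homotopic to the identity. We attach to $f$ an invariant $\rho(f)$ with values in a product of finite fields. It is continuous, invariant under conjugacy, and unchanged by multiplication with the Hilbert cube. On the circle it is equivalent to the rotation number up to sign. We compute $\rho$ for every aperiodic element of a torus acting on a finite equivariant complex: it is equivalent to the list of rotation numbers on one-dimensional orbits, counted with Euler characteristics.

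We apply this to Lin's problem of describing approximate conjugacy of minimal systems by $K$-theory. On a principal circle bundle whose base has non-zero Euler characteristic, $\rho$ classifies the generic Fathi--Herman diffeomorphisms up to approximate flip conjugacy. The crossed products, together with their canonical commutative subalgebras, do not. In every odd dimension at least three there are counterexamples of tracial rank zero, and continuum many on a simply connected manifold.
\end{abstract}

\section{Introduction}

Two minimal homeomorphisms of a compact metric space $X$ are weakly approximately conjugate if each is a uniform limit of conjugates of the other. On the Cantor set, Lin and Matui \cite{LM} showed that a refinement of this relation, approximate $K$-conjugacy, holds exactly when the crossed products are isomorphic. By Giordano, Putnam and Skau \cite{GPS}, this is also strong orbit equivalence. The stated aim of \cite{Lin} was a $K$-theoretical description of approximate conjugacy on more general spaces. That paper classifies monomorphisms from $C(X)$ into simple $C^*$-algebras of tracial rank zero. It deduces a $K$-theoretical criterion for $C^*$-strong approximate flip conjugacy, an approximate form of the condition in Tomiyama's theorem. One would like to know whether this criterion produces conjugating homeomorphisms.

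Positive answers are known for Furstenberg transformations of the two-torus \cite{LinF}, and for classes of extensions of Cantor systems by a circle \cite{LM2,Wei,LLW} or a two-torus \cite{Sun}. In \cite{LM2} there are also systems with isomorphic crossed products which are not approximately $K$-conjugate. They are told apart by the position of $K_*(C(X))$ in the $K$-theory of the crossed product, so they do not contradict Lin's criterion.

In this paper we describe an obstruction of a different kind, which exists on every compact ANR. A path between two maps without periodic points will in general pass through maps which have them. For a generic path the points of period $p$ form closed curves, and following such a curve once may move a periodic orbit along itself. The total displacement is an element of $\Z/p\Z$. It depends on the path. We remove this dependence by comparing the paths from $f^m$ to $f^{m+1}$ for different $m$. The result, $\rho(f)$, is constant under approximate conjugacy. An arithmetic argument shows that, although $\rho$ takes values in a totally disconnected group, it determines real rotation numbers. It does so on simply connected spaces, where the classical rotation vector does not exist.

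The index of a path is not new. Counting periodic orbits in $X^p$ modulo a prime $p$ is Fuller's idea \cite{Fu}; see also \cite{Cr}. The index we use is a fibrewise Fuller trace, studied in much greater generality by Malkiewich and Ponto \cite{MP}. The displacement is analogous to the gyration numbers of symbolic dynamics \cite{BK,KRW}. The minimal diffeomorphisms come from the method of Anosov--Katok \cite{AK} and Fathi--Herman \cite{FH}. What we add is the invariant $\rho$, its evaluation, and the consequences for approximate conjugacy.

We do not classify all minimal homeomorphisms up to approximate conjugacy, and we do not claim that $\rho$ is a complete invariant in general.

Section 2 fixes notation and Section 3 states the results. In Section 4 we construct $\rho$, and in Section 5 we compute it for actions of tori. Section 6 contains the proofs concerning minimal systems and their crossed products.

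\section{Notation}

(1) Spaces are metrizable. Maps of a compact space carry the uniform topology. ANR and ENR mean absolute and Euclidean neighbourhood retract. $Q$ is the Hilbert cube.

(2) $p$ always denotes an odd prime, and $\F_p=\Z/p\Z$. A map $f:X\to X$ is {\it $p$-free} if $f^p$ has no fixed point, and {\it aperiodic} if it has no periodic point. For compact $X$ the $p$-free maps form an open set. For maps $a:X\to Y$ and $b:Y\to X$, the map $ba$ is $p$-free if and only if $ab$ is.

(3) ${\cal A}(X)$ is the set of aperiodic continuous maps $X\to X$ which are homotopic to the identity.

(4) ${\cal C}(f)$ is the uniform closure of $\{\sigma f\sigma^{-1}:\sigma\in{\rm Homeo}(X)\}$. If $g\in{\cal C}(f)$, then ${\cal C}(g)\subset{\cal C}(f)$. Homeomorphisms $f,g$ are {\it weakly approximately conjugate} if ${\cal C}(f)={\cal C}(g)$. They are {\it weakly approximately flip conjugate} if this holds for $f$ and one of $g^{\pm1}$.

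(5) $A_f=C(X)\rtimes_f\Z$, and $j_f:C(X)\to A_f$ is the inclusion. A homeomorphism is {\it strictly ergodic} if it is minimal and uniquely ergodic.

(6) We call minimal homeomorphisms $f,g$ {\it $C^*$-equivalent} if there are an isomorphism $\Phi:A_f\to A_g$ and an automorphism $\lambda$ of $C(X)$ such that $\Phi\circ j_f$ and $j_g\circ\lambda$ are approximately unitarily equivalent. This implies $C^*$-strong approximate flip conjugacy \cite[Definition 3.7]{Lin}: use the isomorphisms ${\rm ad}\,u_n\circ\Phi$ and their inverses. That definition is made for tracial rank zero, and we read it in the same way without that hypothesis.

(7) For $x\in\R\setminus p^{-1}\Z$, with fractional part $\{x\}$, put
$$
h_p(x)=\sum_{k=1}^{\lfloor p\{x\}\rfloor}k^{-1}\in\F_p .
$$
Since $\sum_{k=1}^{p-1}k^{-1}=0$, this function is even and has no jump at the integers. At $k/p$, with $p\nmid k$, it jumps by $k^{-1}$.

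\section{The main results}

\subsection{A rotation invariant}

\begin{thm}\label{TA}
For every compact ANR $X$ there are functions
$$
\rho_p(\,\cdot\,;m):{\cal A}(X)\to\F_p\qquad(p\text{ an odd prime},\ m\ge1)
$$
with the following properties. Write $\rho(f)=(\rho_p(f;m))_{p,m}$.

{\rm (1)} Each $\rho_p(\,\cdot\,;m)$ is locally constant.

{\rm (2)} $\rho(\sigma f\sigma^{-1})=\rho(f)$ for every homeomorphism $\sigma:X\to Y$.

{\rm (3)} $\rho(f\times\id_Q)=\rho(f)$.

\noindent Consequently, if $f,g\in{\cal A}(X)$ and ${\cal C}(f\times\id_Q)\cap{\cal C}(g\times\id_Q)$ contains an aperiodic map, then $\rho(f)=\rho(g)$. In particular this holds if $g\in{\cal C}(f)$.
\end{thm}

The functions are defined in \ref{Drho}.

\subsection{Actions of tori}

Let $T$ be a torus and let $X$ be a finite $T$-CW complex, so that $X$ is built from finitely many cells $T/H\times D^j$. Every compact smooth $T$-manifold is such a complex \cite{Il}. Let $g\in T$ act aperiodically on $X$. Then each $T/H$ is a torus of positive dimension. If it is a circle, $g$ rotates it by an irrational angle $\theta$, which is defined up to sign.

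\begin{Def}
Let $[\theta]$ denote the class of $\theta$ in $(\R/\Z)/\pm1$. In the free abelian group on these classes put
$$
D(g)=\sum(-1)^j[\theta]=\sum_{[\theta]} d_\theta[\theta],
$$
where the first sum runs over the cells $T/H\times D^j$ for which $T/H$ is a circle.
\end{Def}

\begin{thm}\label{TB}
With this notation,
\begin{equation}\label{eform}
\rho_p(g;m)=\sum_{[\theta]}d_\theta\big(h_p((m+2)\theta)-2h_p((m+1)\theta)+h_p(m\theta)\big).
\end{equation}
If $g'$ is an aperiodic element of another torus acting on another finite complex, then
$$
\rho(g)=\rho(g')\quad\text{if and only if}\quad D(g)=D(g').
$$
\end{thm}

Thus $D(g)$ does not depend on the cell structure. It is preserved by approximate conjugacy, even after both spaces are multiplied by $Q$. This applies, for example, to every aperiodic element of the identity component of the isometry group of a closed Riemannian manifold.

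An aperiodic circle homeomorphism has the corresponding rotation in the closure of its conjugacy class. So on circle homeomorphisms $\rho$ is equivalent to the rotation number up to sign.

\subsection{Minimal dynamical systems}

Let $M$ be a closed connected smooth manifold of dimension at least two, with a smooth free action $(R_t)_{t\in\R/\Z}$ and orbit space $B$. Let ${\rm Diff}_0(M)$ be the group of diffeomorphisms isotopic to the identity. Let ${\cal O}$ be the closure of
$$
\{(t,hR_th^{-1}):t\in\R/\Z,\ h\in{\rm Diff}_0(M)\}
$$
in $\R/\Z\times{\rm Diff}^\infty(M)$. It is a Polish space.

\begin{thm}\label{TC}
There is a dense $G_\delta$ subset ${\cal G}\subset{\cal O}$, whose projection $\Theta\subset\R/\Z$ is comeagre, with the following properties.

{\rm (1)} If $(\theta,f)\in{\cal G}$, then $\theta$ is irrational, and $f$ is strictly ergodic and weakly approximately conjugate to $R_\theta$.

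{\rm (2)} Suppose that $\chi(B)\ne0$ and $(\theta,f),(\theta',g)\in{\cal G}$. Then the following are equivalent:

\quad{\rm (i)} $f$ and $g$ are weakly approximately flip conjugate;

\quad{\rm (ii)} ${\cal C}(f\times\id_Q)$ and one of ${\cal C}(g^{\pm1}\times\id_Q)$ contain a common aperiodic map;

\quad{\rm (iii)} $\rho(f)=\rho(g)$;

\quad{\rm (iv)} $\theta'=\pm\theta$.
\end{thm}

The $C^*$-algebras do not carry this information.

\begin{thm}\label{TD}
{\rm (1)} Suppose that $\chi(B)\neq0$, that $H^1(M;\Z)=0$ and that $K^*(M)$ is torsion free. Then $M$ has continuum many strictly ergodic diffeomorphisms, isotopic to the identity, such that any two are $C^*$-equivalent and no two are weakly approximately flip conjugate.

{\rm (2)} Let $N$ be a closed simply connected manifold with $\chi(N)\ne0$ and a smooth free involution, and let $M$ be the mapping torus of the involution. Then $M$ has two strictly ergodic diffeomorphisms, isotopic to the identity, whose crossed products have tracial rank zero, and which are $C^*$-equivalent but not weakly approximately flip conjugate.
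\end{thm}

Part (1) applies to $S^{2k+1}\times Y$ for $k\ge1$ and every closed simply connected $Y$ with torsion free cohomology and $\chi(Y)\ne0$, a point included. Part (2) applies to $N=S^{2k}$. Approximate $K$-conjugacy includes weak approximate conjugacy \cite[Definition 5.3]{Lin}. We therefore obtain:

\begin{Cor}
In every odd dimension at least three there are minimal diffeomorphisms of a closed connected manifold which satisfy the hypotheses and the $K$-theoretical condition of \cite[Theorem 3.8]{Lin}, but which are not approximately $K$-conjugate, even after a flip.
\end{Cor}

The examples in \ref{TD}(2) can also be separated by lifting the classical rotation number to $\R/2\Z$. No such invariant exists for the simply connected examples in \ref{TD}(1), whose crossed products do not have tracial rank zero.

The hypothesis on $\chi(B)$ cannot be omitted.

\begin{Prop}\label{PE}
For the diagonal Hopf action on $S^3\times S^3$, all the maps $R_\theta$ with $\theta$ irrational are weakly approximately conjugate. Hence so are all the diffeomorphisms occurring in ${\cal G}$.
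\end{Prop}

\section{The index of a path of maps}

\begin{NN}\label{Nind}
We use Dold's index of fibre-preserving maps \cite{Do}, in its equivariant form \cite{Ul}. Let $G=\Z/p\Z$ and let $W$ be a $G$-ENR. Let $U\subset W\times[0,1]$ be open and invariant, and let $F:U\to W$ be a $G$-map. Suppose that
$$
{\rm Fix}\,F=\{(w,t):F(w,t)=w\}
$$
is a compact subset of $W\times(0,1)$. Then $F$ has an index $I(F)$ in the equivariant stable stem $\pi_1^G$. When $W$ is open in a representation $V$, this is the Pontryagin--Thom class of $w-F(w,t)$, a stable $G$-map $S^V\wedge S^1\to S^V$. The index has the following properties.

(a) It depends only on the germ of $F$ along ${\rm Fix}\,F$. It is additive over a partition of ${\rm Fix}\,F$ into compact invariant sets, and changes sign when $t$ is reversed.

(b) It is invariant under homotopies whose total fixed set is compact and avoids $t=0,1$.

(c) It is commutative: the families $b_ta_t$ and $a_tb_t$ have the same index, when defined.

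(d) If $F'$ is a single $G$-map with compact fixed set, then $I(F\times F')$ is $I(F)$ multiplied by the index of $F'$, an element of the Burnside ring.

The tom Dieck splitting \cite{tD} gives
$$
\pi_1^G\cong\pi_1^s\oplus\pi_1^s(BG_+)\cong\Z/2\Z\oplus\Z/2\Z\oplus H_1(BG).
$$
Let $c(F)\in H_1(BG)=\F_p$ be the odd part of $I(F)$. The description of this splitting by framed manifolds gives:

(e) Suppose that $F$ is smooth, that its graph is transverse to the diagonal, and that $G$ acts freely on the closed $1$-manifold ${\rm Fix}\,F$. Then $c(F)$ is the class in $H_1(BG)$ of $({\rm Fix}\,F)/G$, with the orientation given by its framing.

The Burnside ring acts on the odd part through the underlying non-equivariant degree. Indeed, multiplication by the free orbit factors through restriction to $\pi_1^s=\Z/2\Z$, so it is zero on the odd part, and the free orbit has degree $p$.
\end{NN}

\begin{Def}
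For $f:X\to X$ define $\hat f:X^p\to X^p$ by $\hat f(x)_i=f(x_{i-1})$, $i\in\Z/p\Z$. This map commutes with cyclic permutation of the coordinates. It has no fixed point exactly when $f$ is $p$-free. If $X$ is a compact ENR and $(f_t)_{t\in[0,1]}$ is a path with $p$-free ends, put
$$
c_p(f_t)=c(\hat f_t).
$$
\end{Def}

\begin{Lem}\label{Lpath}
The definition of $c_p$ extends to compact ANRs, and has the following properties.

{\rm (1)} It is additive under concatenation and changes sign under reversal. It vanishes on a path of $p$-free maps.

{\rm (2)} It is invariant under homotopies of paths during which the ends stay $p$-free. Freely homotopic loops with $p$-free base points have the same index.

{\rm (3)} $c_p(\sigma f_t\sigma^{-1})=c_p(f_t)=c_p(f_t\times\id_Q)$ for every homeomorphism $\sigma$.
\end{Lem}

\begin{proof}
For compact ENRs, \ref{Nind}(c), applied to $a_t^{\times p}$ and $\hat b_t$, gives
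\begin{equation}\label{ecomm}
c_p(b_ta_t)=c_p(a_tb_t).
\end{equation}

Let $X$ be a compact ANR. For each $\delta>0$ there are a compact ENR $K$, maps $i:X\to K$ and $r:K\to X$, and a homotopy $H_u$ from $\id_X$ to $ri$ which moves points less than $\delta$. For small $\delta$ the maps $rif_0$ and $rif_1$ are $p$-free, and hence so are $if_0r$ and $if_1r$. Put $c_p(f_t)=c_p(if_tr)$.

Given a second choice $(K',i',r',H')$, we claim that
$$
c_p(if_tr)=c_p(ir'i'f_tr)=c_p(i'f_trir')=c_p(i'f_tr').
$$
The middle equality is (\ref{ecomm}). For the other two use the homotopies $iH'_uf_tr$ and $i'f_tH_ur'$. Their ends are $p$-free, because for $t=0,1$ the maps $riH'_uf_t$ and $r'i'f_tH_u$ are uniformly close to $f_t$. So $c_p$ is well defined.

Now (1) and the first statement of (2) follow from \ref{Nind}(a) and (b). If two loops are freely homotopic, then one is homotopic, with fixed ends, to a conjugate of the other by a path. This gives the second statement of (2).

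The first equality in (3) follows by transporting $i$ and $r$ by $\sigma$. For the second, approximate $X\times Q$ by $K\times[0,1]^k$. The path becomes $(if_tr)\times\id$. Deform the second factor to a constant map, which keeps the ends $p$-free, and apply (\ref{ecomm}) to the projection onto $K$ and an inclusion of $K$.
\end{proof}

\begin{Def}\label{Drho}
Let $f\in{\cal A}(X)$ and choose a path $(k_t)$ from $\id_X$ to $f$. Then $(f^mk_t)$ is a path from $f^m$ to $f^{m+1}$. Put
$$
\rho_p(f;m)=c_p(f^{m+1}k_t)-c_p(f^mk_t),\qquad m\ge1 .
$$
\end{Def}

\noindent{\bf Proof of Theorem \ref{TA}}

\begin{proof}
Let $(k'_t)$ be another path from $\id_X$ to $f$, and let $(\ell_t)$ be the loop formed by $k$ followed by the reverse of $k'$. Then
$$
c_p(f^mk_t)-c_p(f^mk'_t)=c_p(f^m\ell_t).
$$
All powers of $f$ are homotopic, so the loops $(f^m\ell_t)$ are freely homotopic to each other. By \ref{Lpath}(2) the right side does not depend on $m$. Hence $\rho_p(f;m)$ does not depend on $k$. Statements (2) and (3) now follow from \ref{Lpath}(3).

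For (1), fix $p$ and $m$. Since $X$ is a compact ANR, any $g$ close enough to $f$ is joined to $f$ by a path $(e_u)$ so small that $e_u^m$, $e_u^{m+1}$ and $e_u^{m+2}$ are $p$-free for all $u$. Let $k^u$ be $k$ followed by $e|_{[0,u]}$, a path from $\id_X$ to $e_u$. For $n=m,m+1$ the paths $(e_u^nk^u_t)_t$ have $p$-free ends for all $u$. So their indices do not depend on $u$, and $\rho_p(g;m)=\rho_p(f;m)$.

Finally, let $F$ be an aperiodic map in ${\cal C}(f\times\id_Q)$. It is homotopic to the identity, being close to such a map. By (1), (2) and (3), $\rho(F)=\rho(f)$. This gives the last assertion.
\end{proof}

\section{Actions of tori}

\begin{Lem}\label{Lcirc}
After one choice of sign in the identification $H_1(BG)=\F_p$, the following holds. Every path of rotations of $\R/\Z$ from $x\mapsto x+a$ to $x\mapsto x+b$, where $a,b\notin p^{-1}\Z$, has index $h_p(b)-h_p(a)$.
\end{Lem}

\begin{proof}
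By \ref{Lpath} it is enough to compute the index of a short path on which the angle $s$ increases through $k/p$. The fixed set of the corresponding family on $(\R/\Z)^p$ is the zero set of
$$
(x,s)\longmapsto(x_i-x_{i-1}-s)_{i\in\Z/p\Z}.
$$
This map is a submersion. Its zero set is the circle $\{s=k/p,\ x_i=x_0+ik/p\}$, parametrized by $x_0$. The derivative does not depend on $k$, so neither does the orientation of the circle.

Suppose that $p\nmid k$. The generator $(x_i)\mapsto(x_{i+1})$ of $G$ acts on the circle by adding $k/p$ to $x_0$. One goes once around the quotient circle by adding $1/p$ to $x_0$, and this is the action of the power $k^{-1}$ of the generator. By \ref{Nind}(e) the index is $k^{-1}$, up to a sign independent of $k$. We fix that sign to be $+$.

Reflection of $\R/\Z$ conjugates the full loop of rotations to its reverse. So the full loop has index zero, since $p$ is odd. The crossings with $k=1,\dots,p-1$ contribute $\sum k^{-1}=0$. Hence a crossing of an integer contributes zero.
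\end{proof}

\begin{Lem}\label{Lcell}
Let $X$ be a finite $T$-CW complex, and let $(\gamma_t)$ be a path in $T$ whose ends are $p$-free on $X$. Then
$$
c_p(\gamma_t|_X)=\sum_{\text{cells }T/H\times D^j}(-1)^j\,c_p(\gamma_t|_{T/H}).
$$
\end{Lem}

\begin{proof}
We use induction on the skeleta $X_j$, which are compact ENRs. The case $j=0$ is \ref{Nind}(a). For $j\geq1$ and $u\in[0,1]$, define a $T$-map $r_u:X_j\to X_j$. It is the identity on $X_{j-1}$, and on each cell $T/H\times D^j$ it is
$$
r_u(y,z)=\big(y,\ \min\{1+u,|z|^{-1}\}\,z\big).
$$
Then $r_0=\id$. For $u>0$, every periodic point of $\gamma_tr_u$ lies in $X_{j-1}$ or in one of the central orbits $T/H\times\{0\}$, and $r_u$ is the identity on these sets. So $\gamma_0r_u$ and $\gamma_1r_u$ are $p$-free, and
$$
c_p(\gamma_t|_{X_j})=c_p(\gamma_tr_1).
$$

The fixed set of $\widehat{\gamma_tr_1}$ splits into a part in $X_{j-1}^p$ and one part for each $j$-cell. A neighbourhood of $X_{j-1}^p$ is mapped into $X_{j-1}^p$. By \ref{Nind}(c) the first part therefore contributes $c_p(\gamma_t|_{X_{j-1}})$.

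Near the part belonging to a cell, the map is the product of $\hat\gamma_t$ on $(T/H)^p$ and $2S$ on $(\R^j)^p$, where $S$ is the cyclic shift. The underlying index of $2S$ is the sign of
$$
\det(1-2S)=(1-2^p)^j,
$$
which is $(-1)^j$. Now apply \ref{Nind}(d).
\end{proof}

The next lemma is the reason why real numbers can be recovered from $\rho$.

\begin{Lem}\label{Larith}
Let $\theta_1,\dots,\theta_n$ be irrational numbers with distinct classes $[\theta_i]$, and let $d_1,\dots,d_n\in\Z$. Suppose that for every odd prime $p$ the function
$$
H_p(m)=\sum_{i=1}^nd_i\,h_p(m\theta_i),\qquad m\ge1,
$$
has period $p$. Then all the $d_i$ are zero.
\end{Lem}

\begin{proof}
Suppose not, and discard the terms with $d_i=0$. We can write
$$
\theta_i=\langle a_i,\xi\rangle+r_i,\qquad a_i\in\Z^q\setminus\{0\},\quad r_i\in L^{-1}\Z,
$$
where $L\geq1$ is an integer and $1,\xi_1,\dots,\xi_q$ are linearly independent over $\Q$. Choose $v\in\Z^q$ such that the integers $b_i=\langle a_i,v\rangle$ are non-zero, and $|b_i|=|b_l|$ only if $a_i=\pm a_l$. Since $h_p$ is even, we may change the signs of the $\theta_i$ and assume that all $b_i>0$. If $i\ne l$ and $b_i=b_l$, then $a_i=a_l$, and so $r_i\not\equiv r_l\pmod 1$.

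Fix $p$ and an integer $j$. The function
$$
\Gamma(x)=\sum_id_i\,h_p(\langle a_i,x\rangle+jr_i),\qquad x\in\R^q,
$$
is defined and locally constant off a locally finite family of hyperplanes. If $m\equiv j\pmod{pL}$, then $\Gamma(m\xi)=H_p(m)$, and by hypothesis this value does not depend on $m$. By Kronecker's theorem these points $m\xi$ are dense modulo $\Z^q$. Hence $\Gamma$ is constant on its domain. The line $\R v$ meets the hyperplanes in a discrete set, so all the jumps of $t\mapsto\Gamma(tv)$ are zero.

Now fix a rational number $s\ne0$ and an integer $w$. Let $p$ be a large prime, and choose $j$ with $pj\equiv w\pmod L$. The $i$th term of $\Gamma(tv)$ can jump at $t=s/p$ only if
$$
k_i=b_is+pjr_i
$$
is an integer, that is, only if $b_is+wr_i\in\Z$. In that case $k_i\equiv b_is\not\equiv0\pmod p$, and the jump is $d_i(b_is)^{-1}$. So the rational number
$$
\mu_w(s)=\sum_{i\,:\,b_is+wr_i\in\Z}\frac{d_i}{b_i}
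$$
vanishes modulo every large prime, and is therefore zero. The function $\mu_w$ has period one, so it vanishes identically on $\Q/\Z$.

Let $b=\min_ib_i$. Then
$$
0=\sum_{s\in\Q/\Z}\mu_w(s)e^{-2\pi\sqrt{-1}\,bs}
=\sum_i\frac{d_i}{b_i}\sum_{l=0}^{b_i-1}e^{-2\pi\sqrt{-1}\,b(l-wr_i)/b_i}.
$$
The inner sum is zero if $b_i>b$. Hence
$$
\sum_{i\,:\,b_i=b}d_i\,e^{2\pi\sqrt{-1}\,wr_i}=0\qquad\text{for all }w\in\Z .
$$
The $r_i$ in this sum are distinct modulo $1$. By linear independence of characters the corresponding $d_i$ vanish, which is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{TB}}

\begin{proof}
In \ref{Drho}, take $(k_t)$ to be a path in $T$ from $1$ to $g$, and apply \ref{Lcell} to $(g^mk_t)$.

A translation of the torus $T/H$ is $p$-free unless it is by a $p$-torsion element. If $\dim T/H\ge2$, the path can be moved off this finite set with its ends fixed, so the cell contributes zero. If $T/H$ is a circle, \ref{Lcirc} applies. Therefore
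$$
c_p(g^mk_t)=\sum_{[\theta]}d_\theta\big(h_p((m+1)\theta)-h_p(m\theta)\big),
$$
and (\ref{eform}) follows. In particular $D(g)$ determines $\rho(g)$.

Conversely, suppose that $\rho(g)=\rho(g')$, and write $D(g)-D(g')=\sum d_i[\theta_i]$. By (\ref{eform}) the function $H_p$ of \ref{Larith} has zero second differences. So it is an affine function of $m$ with values in $\F_p$, and has period $p$. By \ref{Larith}, $D(g)=D(g')$.
\end{proof}

\section{Minimal systems and their crossed products}

The first lemma is a form of the main step in \cite{FH}.

\begin{Lem}\label{Lball}
Let $Y$ be a closed connected manifold of dimension $d\ge2$ with a smooth free circle action. Let $E\subset Y$ be a non-empty open set and let $\varepsilon>0$. There is $k\in{\rm Diff}_0(Y)$ such that every orbit spends a proportion greater than $1-\varepsilon$ of its time in $k^{-1}(E)$.
\end{Lem}

\begin{proof}
Take a smooth triangulation of $Y$. Each simplex of positive codimension lies in a smooth hypersurface. Tangency of order $d$ to an orbit imposes $d$ conditions at a point of a hypersurface, which has dimension $d-1$. By Thom's jet transversality theorem, after a small isotopy no such tangency occurs. Then every orbit meets the $(d-1)$-skeleton in a countable set.

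Let $C_\delta$ be the closed $\delta$-neighbourhood of this skeleton. The proportion of time which the orbit of $y$ spends in $C_\delta$ is upper semicontinuous in $y$, and decreases to zero with $\delta$. By compactness it is less than $\varepsilon$ for all $y$, if $\delta$ is small. The complement of $C_\delta$ lies in a finite disjoint union of smooth closed discs, one in each $d$-simplex. As $Y$ is connected, an ambient isotopy moves these discs into $E$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{TC}}

\begin{proof}
Let ${\rm dist}$ be the uniform distance. For a non-empty open set $U\subset M$, a function $\varphi\in C(M,\R)$, a number $\varepsilon>0$ and a rational number $a$, consider the following conditions on $(\theta,f)\in{\cal O}$.

(a) Every orbit of $f$ meets $U$.

(b) For some $n$, the function $n^{-1}\sum_{i<n}\varphi\circ f^i$ has oscillation less than $\varepsilon$.

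(c) For some $h\in{\rm Diff}_0(M)$, ${\rm dist}(hR_\theta h^{-1},f)<\varepsilon$ and ${\rm dist}(h^{-1}fh,R_\theta)<\varepsilon$.

(d) $\theta\ne a$.

\noindent Each condition is open, and (c) and (d) are clearly dense.

To see that (a) and (b) are dense, it suffices to approximate a point $(l/q,hR_{l/q}h^{-1})$. Let $Y$ be the quotient of $M$ by $R_{1/q}$. It has a free circle action. Let $\bar\varphi\in C(Y,\R)$ be the average of $\varphi\circ h$ over the deck group. For $\eta>0$, choose a non-empty open set $E$ in the image of $h^{-1}(U)$ on which $\bar\varphi$ has oscillation less than $\eta$. Apply \ref{Lball} to $E$ and $\eta$, and lift the isotopy to $M$. This gives $k\in{\rm Diff}_0(M)$ commuting with $R_{1/q}$. Put
$$
f_t=hkR_tk^{-1}h^{-1}.
$$
Then $f_{l/q}=hR_{l/q}h^{-1}$.

Let $t$ be irrational. The closure of an orbit of $f_t$ is $hk(C)$ for a circle orbit $C$. The set $k(C)$ is invariant under $R_{1/q}$ and its image meets $E$, so $hk(C)$ meets $U$. The Birkhoff averages of $\varphi$ under $f_t$ converge uniformly to the circle averages of $\varphi\circ hk$. These lie within $\eta(1+2\|\varphi\|)$ of one constant. For small $\eta$, then, $(t,f_t)$ satisfies (a) and (b). Let $t\to l/q$.

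Let ${\cal G}$ be the intersection of these dense open sets, as $U$ runs over a countable base, $\varphi$ over a countable dense set, $\varepsilon$ over the numbers $1/n$, and $a$ over $\Q$. Then (1) holds.

The projection of a non-empty open subset of ${\cal O}$ contains an interval. So meagre subsets of $\R/\Z$ have meagre preimages in ${\cal O}$. The set $\Theta$ is analytic, hence has the Baire property. If it were not comeagre, it would be meagre in some interval, and ${\cal G}$ would be meagre in the preimage of that interval. This is impossible, so $\Theta$ is comeagre.

We turn to (2). A triangulation of $B$ gives $M$ an equivariant cell structure, so
$$
D(R_\theta)=\chi(B)[\theta].
$$
By (1) and \ref{TA}, $\rho(f)=\rho(R_\theta)$ and $\rho(g^{\pm1})=\rho(R_{\pm\theta'})$. The last two values are equal, by \ref{TB}. Hence (ii) implies (iii) by \ref{TA}, and (iii) implies (iv) by \ref{TB}. If $\theta'=\pm\theta$, then $f$ and $g^{\pm1}$ are both weakly approximately conjugate to $R_\theta$. So (iv) implies (i). That (i) implies (ii) is clear.
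\end{proof}

Let $f$ be a uniquely ergodic homeomorphism of $M$ which is homotopic to the identity, with invariant measure $\mu$. For a continuous $w:M\to\R/\Z$, the map $w\circ f-w$ has a continuous real lift. Its integral with respect to $\mu$, taken modulo $\Z$, depends only on the class of $w$. This defines the classical rotation homomorphism
$$
{\rm rot}_f:H^1(M;\Z)\to\R/\Z .
$$

\begin{NN}\label{Ncl}
We use the following results on crossed products. Let $f$ be strictly ergodic on $M$ and homotopic to the identity.

(a) $A_f$ is simple, nuclear and satisfies the UCT, and it is ${\cal Z}$-stable \cite{TW}. It has a unique trace $\tau_f$. If $\tau_f(K_0(A_f))$ is dense in $\R$, then $A_f$ has tracial rank zero \cite{LP}.

(b) Let $\partial:K_0(A_f)\to K^1(M)$ be the Pimsner--Voiculescu boundary map. If $\partial x=[u]$, then $\tau_f(x)$ equals ${\rm rot}_f(\det u)$ modulo $\Z$, up to a universal sign \cite{Ex}.

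(c) Let $C$ be unital, separable and nuclear with the UCT, and let $A$ be unital, simple, separable, nuclear and ${\cal Z}$-stable. Up to approximate unitary equivalence, unital embeddings $C\to A$ correspond to those morphisms of the total invariant which send traces to faithful traces \cite[Theorem B]{CGSTW}. The total invariant consists of total $K$-theory, traces and the Hausdorffized group $\Ka$, with the natural maps between them. The maps from $K$-theory with coefficients to $\Ka$ impose no condition when $K_1$ is torsion free. By Elliott's intertwining argument, an isomorphism between the total invariants of two algebras $A_f$, $A_g$ is induced by an isomorphism of the algebras. We have an exact sequence
$$
0\to\R/\overline{\tau_f(K_0(A_f))}\to\Ka(A_f)\to K_1(A_f)\to0 .
$$
\end{NN}

\begin{Lem}\label{Lcstar}
Let $f,g$ be strictly ergodic homeomorphisms of $M$, homotopic to the identity, with ${\rm rot}_f={\rm rot}_g$. Suppose that $K^*(M)$ is torsion free, or that ${\rm rot}_f$ has dense range. Then $f$ and $g$ are $C^*$-equivalent.
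\end{Lem}

\begin{proof}
Both invariant measures are non-atomic and have full support. By the Oxtoby--Ulam theorem \cite{Fa}, a homeomorphism isotopic to the identity carries one to the other. After conjugating $f$ by it, we may assume that $\tau_f\circ j_f=\tau_g\circ j_g$.

Since $f$ is homotopic to the identity, the Pimsner--Voiculescu exact triangle in $KK$-theory splits. So $A_f$ is $KK$-equivalent to $C(M)\oplus SC(M)$, with $j_f$ the first inclusion and $\partial$ the second projection. The same holds for $g$. We obtain an invertible $\kappa_0\in KK(A_f,A_g)$ which carries $[j_f]$ to $[j_g]$ and commutes with $\partial$.

The homomorphism $\tau_g\circ\kappa_0-\tau_f$ on $K_0(A_f)$ vanishes on the image of $K^0(M)$. By \ref{Ncl}(b) it takes values in $\Z$. So it equals $\nu\circ\partial$ for a homomorphism $\nu:K^1(M)\to\Z$. By the UCT, $\nu$ is induced by a class in $KK(SC(M),{\mathbb C})$. Compose this class with $\partial$ and with the unit of $A_g$, and subtract the result from $\kappa_0$. In the splittings above this is a triangular change. We obtain an invertible $\kappa$ which carries $[j_f]$ to $[j_g]$ and satisfies $\tau_g\circ\kappa=\tau_f$ on $K_0(A_f)$.

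We extend $\kappa$ to an isomorphism of total invariants which carries the invariant of $j_f$ to that of $j_g$. If ${\rm rot}_f$ has dense range, then $\tau_f(K_0(A_f))$ is dense by \ref{Ncl}(b). So $\Ka=K_1$ for both algebras, and there is nothing to add.

Suppose instead that $K^*(M)$ is torsion free. Choose unitaries $u_a$ over $C(M)$ whose classes form a basis of $K^1(M)$. Complete the classes of the $j_f(u_a)$ to a basis of $K_1(A_f)$ by unitaries $v_b$. Define $\beta:\Ka(A_f)\to\Ka(A_g)$ as follows. It is the identity on $\R/\overline{\tau_f(K_0(A_f))}$. It sends $j_f(u_a)$ to $j_g(u_a)$, and $v_b$ to any unitary of class $\kappa[v_b]$. This is an isomorphism compatible with $\kappa$ and the traces. The group $\Ka(C(M))$ is generated by the $u_a$ and by exponentials, and $\tau_f\circ j_f=\tau_g\circ j_g$. Hence $\beta\circ\Ka(j_f)=\Ka(j_g)$.

In both cases \ref{Ncl}(c) gives an isomorphism $\Phi:A_f\to A_g$ such that $\Phi\circ j_f$ and $j_g$ have the same total invariant. By \ref{Ncl}(c) again, they are approximately unitarily equivalent.
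\end{proof}

\noindent{\bf Proof of Theorem \ref{TD}}

\begin{proof}
(1) The comeagre set $\Theta$ has continuum many classes modulo sign. Choose one $(\theta,f)\in{\cal G}$ over each class. By \ref{TC}(2), no two of these diffeomorphisms are weakly approximately flip conjugate. Since $H^1(M;\Z)=0$, any two are $C^*$-equivalent by \ref{Lcstar}.

(2) Let $\iota$ be the involution, so that $M=(\R\times N)/((s+1,y)\sim(s,\iota y))$. The formula
$$
R_t[s,y]=[s+2t,y]
$$
defines a free action of $\R/\Z$. Its orbit space is $B=N/\iota$, and $\chi(B)=\chi(N)/2\ne0$. The group $H^1(M;\Z)$ is generated by $w[s,y]=s$ modulo $1$.

Let $(\theta,f)\in{\cal G}$. For $h\in{\rm Diff}_0(M)$, every invariant measure of $hR_\theta h^{-1}$ gives $w$ the rotation number $2\theta$. By condition (c) in the proof of \ref{TC}, $f$ is a uniform limit of such maps. Their invariant measures converge to that of $f$, because $f$ is uniquely ergodic. So ${\rm rot}_f(w)=2\theta$.

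Since $\Theta$ is comeagre, there is $\theta$ such that both $\theta$ and $\theta+1/2$ lie in $\Theta$. Choose $(\theta,f)$ and $(\theta+1/2,g)$ in ${\cal G}$. Then ${\rm rot}_f={\rm rot}_g$, and this homomorphism has dense range. By \ref{Ncl}(a) and (b), both crossed products have tracial rank zero. By \ref{Lcstar}, $f$ and $g$ are $C^*$-equivalent. As $\theta$ is irrational, $\theta+1/2\ne\pm\theta$. By \ref{TC}(2), $f$ and $g$ are not weakly approximately flip conjugate.
\end{proof}

\noindent{\bf Proof of Proposition \ref{PE}}

\begin{proof}
Regard $S^3$ as the group of unit quaternions $z_1+z_2{\bf j}$. Let $L_a$ be left multiplication by $e(a)=e^{2\pi\sqrt{-1}\,a}$, so that $R_t=L_t\times L_t$. For positive integers $k,l$ put
$$
\psi(z_1+z_2{\bf j})=\frac{z_1^k+z_2^l\,{\bf j}}{|z_1^k+z_2^l\,{\bf j}|},\qquad
\sigma(x,y)=(\psi(y)x,\ y).
$$
Then $\sigma$ is a homeomorphism. For $y=z_1+z_2{\bf j}$,
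$$
\psi(L_\theta y)\,e(a)=\frac{e(k\theta+a)z_1^k+e(l\theta-a)z_2^l\,{\bf j}}{|z_1^k+z_2^l\,{\bf j}|}.
$$
Let $\theta$ be irrational and let $a,b$ be arbitrary. Choose $k$ and $l$ so that $k\theta+a$ and $l\theta-a$ are close to $b$ modulo $1$. Then the right side is uniformly close to $e(b)\psi(y)$. So $\sigma(L_a\times L_\theta)\sigma^{-1}$ is close to $L_b\times L_\theta$, and
$$
L_b\times L_\theta\in{\cal C}(L_a\times L_\theta).
$$
The same holds with the factors exchanged. For irrational $\theta$ and $\theta'$ we may therefore pass from $L_\theta\times L_\theta$ to $L_{\theta'}\times L_\theta$, and then to $L_{\theta'}\times L_{\theta'}$. The last assertion follows from \ref{TC}(1).
\end{proof}

\end{document}
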